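\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\be}{{\bf 1}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\sq}{$\square$}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\title{Module categories, universal morphisms and Ostrik's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short complete proof of Ostrik's theorem that an indecomposable
semisimple module category over a fusion category is the category of modules
over an algebra. We first pass to an equivalent module category on which the
internal Hom commutes with the action exactly. The rest follows from the
naturality of evaluation, with no monadicity theorem, no projective
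presentations and no coherence calculations.
\end{abstract}
\maketitle

\section{Introduction}
An algebra $A$ in a monoidal category $\cC$ gives a module category
$\Mod_\cC(A)$. The main theorem of V.~Ostrik's paper \cite[Theorem 1]{O} says
that over a fusion category all indecomposable semisimple module categories
arise in this way. One fixes a nonzero object $M$ and takes $A=\iHom(M,M)$ and
the functor $F=\iHom(M,?)$.

A proof has two parts: one must make $F$ a module functor with values in
$A$-modules, and one must show that it is an equivalence. The first part
consists of compatibility checks, which are usually left to the reader. The
second part can be done (1) by presentations with free modules, see
\cite{O, EGNO}; (2) by Beck's monadicity theorem, see \cite{BBJ, KZ}; (3) by
separable monads and idempotent completion, see \cite{Ba, Ch}.

This note keeps Ostrik's $A$ and $F$ and simplifies both parts. The checks in
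the first part arise because $F(N)$ is {\em chosen} among isomorphic
candidates. If the choice is recorded as part of the object $N$, then
$F(X\otimes N)$ {\em equals} $X\otimes F(N)$. The associativity of $A$ and of
its actions, and the $A$-linearity of $F(g)$, are then obtained by applying $F$
to a single naturality square. In the second part, one formula gives both
fullness and essential surjectivity.

Section 2 fixes the conventions. Section 3 contains the whole proof, followed
by a comparison with the earlier ones and the sources of the ideas used
(Remark 2). We quote nothing beyond the customary reduction to identity
associativity and unit constraints.

\section{Module categories}

\subsection{Monoidal categories}
Let $k$ be any field. Categories are $k$-linear, functors are linear, and
tensor products are bilinear. A {\em semisimple} category is an abelian
category with finite dimensional Hom-spaces in which each object is a finite
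direct sum of simple ones. In such a category all monomorphisms and
epimorphisms split, so any linear functor between semisimple categories is
exact.

Throughout, $\cC$ is a semisimple monoidal category with finitely many simple
objects up to isomorphism. We assume that each $X\in\cC$ has a right dual, that
is, an object $X^*$ with morphisms $e_X:X^*\otimes X\to\be$ and
$i_X:\be\to X\otimes X^*$ satisfying the two zigzag identities. The name of an
object also denotes its identity morphism.

\subsection{Module categories and module functors}
Let $\cM$ be a semisimple left module category over $\cC$; it is not assumed to
have finitely many simple objects. Every monoidal category, and every module
category, is equivalent to one whose associativity and unit constraints are
identities \cite[Theorem 2.8.5, Remark 7.2.4]{EGNO}. So we omit these
constraints, as is done in \cite{O}.

{\bf Definition 1.} (i) A {\em module functor} is a functor $G$ with natural
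isomorphisms $c_{X,N}:G(X\otimes N)\to X\otimes G(N)$ such that $c_{\be,N}=\id$
and $c_{X\otimes Y,N}=(X\otimes c_{Y,N})\circ c_{X,Y\otimes N}$. An
{\em equivalence of module categories} is a module functor which is an
equivalence.

(ii) A functor $G$ {\em commutes with the action} if
$G(X\otimes N)=X\otimes G(N)$ for objects and $G(f\otimes g)=f\otimes G(g)$ for
morphisms. Such a $G$ is a module functor with $c=\id$.

(iii) A nonzero module category is {\em indecomposable} if it is not equivalent
to a direct sum of two nonzero module categories.

\section{Morita theory for module categories}

\subsection{Algebras and their modules}
An {\em algebra} in $\cC$ is an object $A$ with an associative multiplication
$m:A\otimes A\to A$ and a two-sided unit $\eta:\be\to A$. A {\em right
$A$-module} is an object $K\in\cC$ with a morphism $a_K:K\otimes A\to K$ such
that
$$a_K\circ(K\otimes m)=a_K\circ(a_K\otimes A),\qquad
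a_K\circ(K\otimes\eta)=\id_K.$$
A morphism $\varphi:K\to L$ is {\em $A$-linear} if
$\varphi\circ a_K=a_L\circ(\varphi\otimes A)$. Right modules form a module
category $\Mod_\cC(A)$ over $\cC$, with $a_{X\otimes K}=X\otimes a_K$.
Following \cite{O}, we call $A$ {\em semisimple}, respectively
{\em indecomposable}, if $\Mod_\cC(A)$ is so.

\subsection{Internal Hom}
Fix an object $M\in\cM$.

{\bf Definition 2.} Let $U\in\cC$ and $N\in\cM$. A morphism
$u:U\otimes M\to N$ is {\em universal} if for every $Y\in\cC$ the map
$$\Hom(Y,U)\to\Hom(Y\otimes M,N),\qquad h\mapsto u\circ(h\otimes M)$$
is bijective. In other words, $U$ is an internal Hom $\iHom(M,N)$ and $u$ is
its evaluation.

{\bf Lemma 1.} (i) Every $N\in\cM$ is the target of a universal morphism.

(ii) If $u:U\otimes M\to N$ is universal, then so is $X\otimes u$ for every
$X\in\cC$.

{\bf Proof.} (i) Let $X_1,\dots,X_r$ be the simple objects of $\cC$. For each
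$i$ choose a basis of $\Hom(X_i\otimes M,N)$ over the division algebra
$\End(X_i)$, say with $n_i$ elements. Put $U=\bigoplus_iX_i^{\oplus n_i}$ and
let $u$ have these basis elements as its components. The map of Definition 2
is bijective for $Y=X_i$, hence for all $Y$ by additivity.

(ii) Consider the square
$$\xymatrix{\Hom(Y,X\otimes U)\ar[r]\ar[d]&\Hom(Y\otimes M,X\otimes N)\ar[d]\\
\Hom(X^*\otimes Y,U)\ar[r]&\Hom(X^*\otimes Y\otimes M,N)}$$
whose rows are the maps of Definition 2 for $X\otimes u$ and for $u$. The
columns are $h\mapsto(e_X\otimes\id)\circ(X^*\otimes h)$, and they are
bijective by the zigzag identities. Both paths send $h$ to
$(e_X\otimes u)\circ(X^*\otimes h\otimes M)$. The bottom row is bijective, so
the top row is too. \sq

The next Lemma is what removes the compatibility checks.

{\bf Lemma 2.} After replacing $\cM$ by an equivalent module category, and $M$
by the corresponding object, there are a functor $F:\cM\to\cC$ commuting with
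the action and universal morphisms $\eps_N:F(N)\otimes M\to N$ such that
\begin{equation}\label{act}
\eps_{X\otimes N}=X\otimes\eps_N
\end{equation}
and, for every $g:N_1\to N_2$,
\begin{equation}\label{nat}
g\circ\eps_{N_1}=\eps_{N_2}\circ(F(g)\otimes M).
\end{equation}

{\bf Proof.} Let $\hM$ be the category of triples $(U,N,u)$ with
$u:U\otimes M\to N$ universal. A morphism $(U_1,N_1,u_1)\to(U_2,N_2,u_2)$ is
just a morphism $N_1\to N_2$ in $\cM$. By Lemma 1 (ii) we can let $\cC$ act on
objects by
$$X\otimes(U,N,u)=(X\otimes U,\;X\otimes N,\;X\otimes u),$$
and on morphisms as in $\cM$. Using Lemma 1 (i), choose a triple $\widehat N$
over each $N\in\cM$. The functor $N\mapsto\widehat N$ is the identity on
Hom-spaces and is an equivalence. It is a module functor with
$c_{X,N}=\id_{X\otimes N}$, since all the required equalities can be read
in $\cM$.

For $T=(U,N,u)$ put $F(T)=U$, and let $\eps_T:U\otimes\widehat M\to T$ be $u$.
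Then $\eps_T$ is universal and (\ref{act}) holds by the definition of the
action. Define $F(g)$ to be the unique solution of (\ref{nat}). By uniqueness
$F$ is a linear functor. Finally, tensoring (\ref{nat}) with a morphism $f$ of
$\cC$ shows that $f\otimes F(g)$ solves the equation defining $F(f\otimes g)$.
So $F$ commutes with the action. \sq

From now on we assume that this replacement has been made. Put $A=F(M)$, so
that $F(X\otimes M)=X\otimes A$, and define
$$a_{F(N)}=F(\eps_N):F(N)\otimes A\to F(N),\qquad
m=F(\eps_M):A\otimes A\to A.$$
Let $\eta:\be\to A$ be the unique morphism with
\begin{equation}\label{unit}
\eps_M\circ(\eta\otimes M)=\id_M.
\end{equation}

{\bf Lemma 3.} The triple $(A,m,\eta)$ is an algebra, and $F$ is a functor
$\cM\to\Mod_\cC(A)$ commuting with the action.

{\bf Proof.} Take $g=\eps_N$ in (\ref{nat}). By (\ref{act}) this reads
$$\eps_N\circ(F(N)\otimes\eps_M)=\eps_N\circ(a_{F(N)}\otimes M).$$
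Applying $F$ gives the associativity of $a_{F(N)}$. Composing instead with
$F(N)\otimes\eta\otimes M$ turns the left side into $\eps_N$, so
$a_{F(N)}\circ(F(N)\otimes\eta)=\id$ by universality. For $N=M$ these are two
of the three axioms of an algebra. The third, $m\circ(\eta\otimes A)=\id$, is
$F$ applied to (\ref{unit}). Likewise, $F$ applied to (\ref{nat}) says that
$F(g)$ is $A$-linear, and $F$ applied to (\ref{act}) says that
$F(X\otimes N)=X\otimes F(N)$ as $A$-modules. \sq

\subsection{Main Theorem}\leavevmode

{\bf Theorem 1.} (Ostrik \cite{O}) Let $\cM$ be an indecomposable semisimple
module category over $\cC$, and let $M\ne0$. Then $F:\cM\to\Mod_\cC(A)$ is an
equivalence of module categories. In particular, $\cM$ is equivalent to the
category of modules over a semisimple indecomposable algebra in $\cC$.

{\bf Proof.} For an $A$-linear morphism $\varphi:K\to F(N)$ put
$\varphi'=\eps_N\circ(\varphi\otimes M):K\otimes M\to N$. Then
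\begin{equation}\label{key}
F(\varphi')=a_{F(N)}\circ(\varphi\otimes A)=\varphi\circ a_K.
\end{equation}
The proof has three steps.

(a) {\em Every $\eps_N$ has a section.}

Let $\cM_1$ consist of the objects $N$ for which $\eps_N$ has a section, and
$\cM_0$ of those for which $\eps_N=0$. Both full subcategories are closed under
direct sums and summands by (\ref{nat}), and under the action by (\ref{act}).
Each simple object lies in exactly one of them, because a nonzero morphism to
it is a split epimorphism. Hence $\cM=\cM_1\oplus\cM_0$ as a module category.
By (\ref{unit}) the nonzero object $M$ lies in $\cM_1$, so $\cM_0=0$.

(b) {\em The functor $F$ is fully faithful.}

Let $s$ be a section of $\eps_{N_1}$. We claim that
$\varphi\mapsto\varphi'\circ s$ is inverse to
$F:\Hom(N_1,N_2)\to\Hom_A(F(N_1),F(N_2))$. Indeed, by (\ref{nat}) and
(\ref{key}) respectively,
$$F(g)'\circ s=g\circ\eps_{N_1}\circ s=g,\qquad
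F(\varphi'\circ s)=\varphi\circ F(\eps_{N_1})\circ F(s)=\varphi.$$

(c) {\em Every $A$-module $K$ is isomorphic to some $F(N)$.}

The module axioms say that $a_K:F(K\otimes M)=K\otimes A\to K$ is $A$-linear
and is an epimorphism in $\cC$. Let $j:J\to F(K\otimes M)$ be its kernel in
$\cC$. This is a submodule, since
$a_K\circ(K\otimes m)\circ(j\otimes A)=a_K\circ((a_K\circ j)\otimes A)=0$.
Let $I$ be the image of $j':J\otimes M\to K\otimes M$, and choose a complement:
$K\otimes M=I\oplus N$.

The image of $F(j')$ is $F(I)$, as $F$ is exact. By (\ref{key}) this image is
also $J$, as $a_J$ is an epimorphism. Thus $K\otimes A=J\oplus F(N)$, and $a_K$
restricts to an $A$-linear isomorphism $F(N)\to K$.

Together with Lemma 3, steps (b) and (c) prove the Theorem. \sq

{\bf Corollary.} If $k$ is algebraically closed, one can arrange that
$\Hom(\be,A)=k$.

{\bf Proof.} Universality gives $\Hom(\be,A)\cong\End(M)$; choose $M$ simple.
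\sq

{\bf Example.} Let $\cC=\cM$ be the category of finite dimensional vector
spaces. Then $A=\End(M)$ and $F(N)=\Hom(M,N)$. The equality $J=F(I)$ in step
(c) generalizes the description of the right ideals of a matrix algebra: each
one consists of all operators with image in a given subspace.

{\bf Remark 1.} (i) In \cite{O} it is also assumed that $k$ is algebraically
closed, that $\be$ is simple and that left duals exist. We did not use these
assumptions; that they can be relaxed is known, see \cite{DSS, KZ}. Duals
entered only in Lemma 1 (ii), and the Theorem fails without them, see
\cite[Example 2.20]{DSS}.

(ii) The method also gives the non-semisimple version
\cite[Theorem 7.10.1]{EGNO}. Let $\cC$ and $\cM$ be abelian, with duals in
$\cC$ as before. Suppose that every object of $\cM$ is the target of a universal
morphism, that these morphisms are epimorphisms, and that $F$ is right exact.
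Lemmas 1 (ii), 2 and 3 are unchanged, and $F$ is faithful by (\ref{nat}). In
step (b), formula (\ref{key}) and faithfulness show that $\varphi'$ vanishes on
the kernel of $\eps_{N_1}$. So $\varphi'=g\circ\eps_{N_1}=F(g)'$ for some $g$,
and $\varphi=F(g)$ by universality. In step (c), take for $N$ the cokernel of
$j'$. By (\ref{key}), both $F(N)$ and $K$ are the quotient module
$(K\otimes A)/J$.

{\bf Remark 2.} (i) The proofs in \cite{O} and \cite[7.9--7.10]{EGNO} construct
the composition of internal Homs and the isomorphisms
$\iHom(M,X\otimes N)\cong X\otimes\iHom(M,N)$, and need their associativity and
mutual compatibility. They then use the adjunction for free modules and two
presentations, one in $\cM$ and one in $\Mod_\cC(A)$. Here Lemmas 2 and 3
replace the first group of statements, and (\ref{key}) replaces the second.

(ii) The proofs in \cite[Section 4]{BBJ} and \cite[2.1]{KZ} can be written in
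very few lines, because they quote Beck's theorem. As the outline in the
introduction of \cite{SZ} shows, one must in addition make the right adjoint a
module functor, turn the monad into an algebra, and match the two module
categories. In the semisimple case Beck's theorem can be replaced by the
lighter \cite[Lemma 2.10]{Ba} or \cite[Proposition 3.5]{Ch}. The additional
steps then remain, and one needs a {\em natural} section of the counit, the
separability of the monad and the Kleisli category. None of this is needed
above; in particular the sections in step (a) are arbitrary.

(iii) Several ingredients are borrowed. The algebra, the functor and the
decomposition of $\cM$ in step (a) are Ostrik's. Keeping all values of a
universal construction instead of choosing one is the idea of M.~Makkai's
anafunctors \cite{Ma}, and J.~Lurie \cite[4.7.1]{Lu} builds endomorphism
algebras from a category of morphisms $X\otimes M\to M$. The formula
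$a_{F(N)}=F(\eps_N)$ is that of the Eilenberg--Moore comparison functor. The
inverse in step (b) is the usual one for separable functors, see
\cite[1.3]{AGM}. What I have not found in the literature is the use of Lemma 2
to remove the coherence checks from Ostrik's theorem, and the resulting
deduction of the theorem from (\ref{act})--(\ref{key}).

\end{document}
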